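\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\db}{\overline\partial}
\newcommand{\Lev}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}

\title[Lipschitz estimates for the $\overline\partial$-equation]
{A short proof of optimal Lipschitz estimates for the
$\overline\partial$-equation on a class of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32W05; Secondary 32A25}
\keywords{$\overline\partial$-equation, Lipschitz estimate, minimal ball,
weighted $L^2$ estimate}

\begin{document}

\begin{abstract}
We derive from H\"ormander's $L^2$ theorem the optimal Lipschitz estimates
for $\db u=f$, with $f\in L^p$, on the non-smooth convex domains $\Omega_N$
studied by Nguy\^en and Youssfi. The proof also removes their logarithmic
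loss at $p=\infty$. When $N=(2,\ldots,2)$ has at least two entries and $p$ is
finite, we show that their exponent is too large, and we obtain the correct one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

To positive integers $n_1\le\cdots\le n_m$ one associates
$N:=(n_1,\ldots,n_m)$ and the domain
\[
\Omega_N:=\Big\{(Z_1,\ldots,Z_m)\in\C^{n_1}\times\cdots\times\C^{n_m}:\
\sum_{j=1}^m\big(|Z_j|^2+|Z_j\bullet Z_j|\big)<1\Big\},
\]
where $z\bullet w:=\sum z_jw_j$. This family, which is due to Youssfi
\cite{Y}, contains the minimal ball ($m=1$). Its members are convex. Apart
from the Euclidean balls $N=(1,\ldots,1)$, which we exclude, they have
singular boundary.

On smooth strongly pseudoconvex domains, the sharp Lipschitz exponent for the
$\db$-equation was found by Henkin and Romanov \cite{HR} for bounded data and
by Krantz \cite{Kr} for $L^p$ data. For smooth convex domains of finite type,
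see Cumenge \cite{Cu}, Diederich, Fischer and Forn{\ae}ss \cite{DFF}, and Yao
\cite{Yao}. Nguy\^en and Youssfi treated the minimal ball in \cite{NY1} and
all the domains $\Omega_N$ in \cite{NY2}. They lift the equation to a branched
covering, construct integral formulas of Berndtsson, Martinelli--Bochner and
Cauchy type there, and estimate the kernels in special charts. We know of no
other proof of their theorem. The one given here works on $\Omega_N$ itself,
and its only kernel is Newton's.

Let $l$ be the number of indices $j$ with $n_j=1$. Put
$n:=|N|=n_1+\cdots+n_m$, $k:=m-l$, and
\[
\nu:=\begin{cases} |N|+m-l+1=n+k+1,&\text{if } N\ne(2),\\
3,&\text{if } N=(2),\end{cases}
\qquad\quad \alpha:=\frac12-\frac\nu p .
\]
For $0<\beta<1$, the space $\Lambda_\beta$ has the norm
$\sup|u|+\sup_{z\ne z'}|u(z)-u(z')|/|z-z'|^\beta$.

\begin{thm}\label{main}
Let $2\nu<p\le\infty$. There is a linear operator $T$ such that, for every
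$\db$-closed $(0,1)$-form $f$ with coefficients in $L^p(\Omega_N)$, we have
$\db Tf=f$ in the sense of distributions and
\[
\|Tf\|_{\Lambda_\alpha(\Omega_N)}\le C(N,p)\,\|f\|_{L^p(\Omega_N)} .
\]
\end{thm}

No larger exponent is possible.

\begin{thm}\label{sharp}
Let $1<p\le\infty$. There is a $\db$-closed $(0,1)$-form $f$ with coefficients
in $\mathcal C^\infty(\Omega_N)\cap L^p(\Omega_N)$ such that $\db u=f$ has no
solution in $\Lambda_\beta(\Omega_N)$ for any $\beta$ with
$\max(\alpha,0)<\beta<1$.
\end{thm}

These statements compare with Theorems 1.1 and 1.2 of \cite{NY2} as follows.
\begin{itemize}
\item If $p<\infty$, and either $N\ne(2,\ldots,2)$ or $N=(2)$, the exponent
and the range of $p$ in Theorem \ref{main} are those of \cite{NY2}.
\item If $p=\infty$, then \cite{NY2} obtains the modulus of continuity
$t^{1/2}|\log t|$ and conjectures that the logarithm is necessary.
Theorem \ref{main} gives $t^{1/2}$ for every $N$, which disproves the
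conjecture.
\item If $N=(2,\ldots,2)$, $m\ge2$ and $6m<p<\infty$, then \cite{NY2} asserts
the exponent $\frac12-\frac{3m}p$. \emph{This clause is false}, by
Theorem \ref{sharp}. The correct exponent is $\frac12-\frac{3m+1}p$.
\end{itemize}
So we prove the main theorem of \cite{NY2} in every case in which it holds,
and its sharp replacement in the remaining case.

The idea is to trade regularity for growth. After subtracting a Newtonian
potential, we differentiate the equation $M$ times in the radial direction,
with $M$ large. It is then enough to find a solution that grows like
$\operatorname{dist}(\cdot,\partial\Omega_N)^{\alpha-M}$. The $L^2$ weight
suited to this growth has curvature proportional to $M$, and this makes the
minimal solution easy to localize. Integrating $M$ times gives a solution in
$\Lambda_\alpha$.

The ingredients have a history. We change the weight of a minimal solution as
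Berndtsson and Charpentier do in \cite{BC}, in the line of Donnelly and
Fefferman \cite{DF}. Pointwise bounds were drawn from such $L^2$ estimates by
Berndtsson \cite{Be}, Delin \cite{Del}, Schuster and Varolin \cite{SV}, and
Dong, Li and Treuer \cite{DLT}; these works are the closest in method to
Section 3. Affine normalization of a convex domain at an interior point is
familiar from Frankel \cite{Fr} and McNeal \cite{Mc}. Passing from the growth
of radial derivatives to Lipschitz continuity goes back to Hardy and
Littlewood (see \cite[Section 6.4]{Ru}). The examples for Theorem \ref{sharp}
follow the pattern of Stein's example in \cite{Ke}, as do those of \cite{NY2}.

Section 2 contains the geometry of $\Omega_N$, Section 3 the growth estimate,
and Section 4 the properties of the potential. Both theorems are proved in
Section 5. We write $\partial_j=\partial/\partial z_j$,
$\db_j=\partial/\partial\overline z_j$ and
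$\langle v,z\rangle=v\bullet\overline z$. Unmarked $L^p$ norms are taken over
the domain. The positive constants $c$ and $C$ depend only on $N$ and $p$,
except in the proof of Theorem \ref{sharp}, where they may depend on $u$ too.

\section{Ellipsoids adapted to the domain}

After a dilation of the first $l$ coordinates by $\sqrt2$, the domain becomes
\[
\Omega:=\{z\in\C^n:\rho(z)<1\},\qquad
\rho(z):=|z|^2+\sum_{j=1}^k|q_j(z)|,
\]
where $q_j(z):=Z_{l+j}\bullet Z_{l+j}$. Note that $n\ge2k\ge k+1$ and that
\begin{equation}\label{quad}
q_j(z+v)=q_j(z)+q_j'(z)v+q_j(v),\qquad \sum_j|q_j(v)|\le|v|^2 .
\end{equation}
The function $\rho$ is convex, because it is the maximum of the nonnegative
real quadratic forms $|z|^2+\re\sum\lambda_jq_j(z)$ with $|\lambda_j|=1$. Thus
$\sigma:=1-\rho$ is concave. Let $\delta$ be the distance to $\partial\Omega$.
Since $\rho$ is Lipschitz on $\overline\Omega$, is homogeneous of degree $2$,
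and dominates $|z|^2$, we have
\begin{equation}\label{dist}
\delta\le\sigma\le C\delta\ \text{ on }\Omega,\qquad
\sigma(tz)\ge1-t\ \text{ for } z\in\Omega,\ 0\le t\le1 .
\end{equation}

For $z\in\Omega$, the convex set
\[
B_z:=\{v\in\C^n:\ z+\lambda v\in\Omega\ \text{ for all }\lambda\in\C,\
|\lambda|\le1\}
\]
is the open unit ball of a complex norm $\|\cdot\|_z$. Among the $n\times n$
matrices with columns in $\overline{B}_z$, choose one, $A_z$, for which
$|\det A_z|$ is maximal (an Auerbach basis). Put
\[
J(z):=|\det A_z|^2,\qquad \tau(z):=\sup_{v\in B_z}|v| .
\]
The first lemma uses nothing but convexity.

\begin{lem}\label{convex}
For $z,\zeta\in\Omega$ and $v\in\C^n$,

{\rm(i)} $n^{-1/2}\|v\|_z\le|A_z^{-1}v|\le n^{1/2}\|v\|_z$;

{\rm(ii)} $\|v\|_z\le(1+\|\zeta-z\|_z)\,\|v\|_\zeta$.
\end{lem}

\begin{proof}
Let $v=A_zx$. The triangle inequality gives $\|v\|_z\le\sum|x_j|$. Cramer's
rule and the maximality of $|\det A_z|$ give $|x_j|\le\|v\|_z$. This proves (i).

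If $s>\|\zeta-z\|_z$, then $z':=z-(\zeta-z)/s$ lies in $\Omega$, and
$z=(\zeta+sz')/(1+s)$. By convexity $B_\zeta\subset(1+s)B_z$, which proves (ii).
\end{proof}

Write $\Lev\Phi(\zeta;v):=\sum\partial_i\db_j\Phi(\zeta)\,v_i\overline v_j$
for the Levi form of a function $\Phi$. On the pseudoconvex domain
$\Omega':=\Omega\setminus\{q_1\cdots q_k=0\}$ the function
$\phi:=-\log\sigma$ is smooth, and
\begin{equation}\label{levi}
\Lev\phi=\frac{\Lev\rho}{\sigma}+\frac{|\partial\rho(v)|^2}{\sigma^2},
\qquad
\Lev\rho=|v|^2+\sum_j\frac{|q_j'(\zeta)v|^2}{4|q_j(\zeta)|}.
\end{equation}
In particular $\Lev\phi(\zeta;v)\ge|v|^2$.

\begin{lem}\label{geom}
{\rm(i)} $\|v\|_\zeta^2\le9\,\Lev\phi(\zeta;v)$ for $\zeta\in\Omega'$ and
$v\in\C^n$.

{\rm(ii)} $\tau J^{-1/p}\le C\sigma^\alpha$ on $\Omega$, for $2\le p\le\infty$.
\end{lem}

\begin{proof}
For complex numbers $a\ne0$ and $b$,
\[
|a+b|\le\frac{|a|^2+|a+b|^2}{2|a|}
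=|a|+\frac{\re(\overline ab)}{|a|}+\frac{|b|^2}{2|a|}.
\]
Taking $a=q_j(\zeta)$, $b=q_j'(\zeta)v$ and using \eqref{quad}, we get
\[
\rho(\zeta+v)\le\rho(\zeta)+2\re\partial\rho(v)+2\Lev\rho(\zeta;v).
\]
Suppose that $\Lev\phi(\zeta;v)\le1/9$. By \eqref{levi},
$\rho(\zeta+\lambda v)\le\rho(\zeta)+(\frac23+\frac29)\sigma(\zeta)<1$ for
$|\lambda|\le1$. Hence $v\in B_\zeta$, and (i) follows by homogeneity.

We turn to (ii). If $v\in B_z$, then the subharmonicity of $|q_j|$ shows that
the mean of $\rho(z+\lambda v)$ over $|\lambda|=1$ is at least
$\rho(z)+|v|^2$. Therefore $\tau\le\sigma^{1/2}$.

Let $H$ be the common kernel of the $k+1$ linear forms
$\langle\cdot,z\rangle,q_1'(z),\ldots,q_k'(z)$. For $v\in H$, \eqref{quad}
gives $\rho(z+v)\le\rho(z)+2|v|^2$. So $\overline B_z$ contains the vectors of
$H$ of length $(\sigma/2)^{1/2}$. It also contains all vectors of length
$\delta$. Using an orthonormal basis with $n-k-1$ members in $H$, we obtain
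\[
J\ge(\sigma/2)^{n-k-1}\delta^{2(k+1)}\ge c\,\sigma^{n+k+1}.
\]
This proves (ii) for $N\ne(2)$. For $N=(2)$, take a longest vector of
$\overline B_z$ and an orthogonal vector of length $\delta$. Then
$J\ge\tau^2\delta^2$, so
$\tau J^{-1/p}\le\tau^{1-2/p}\delta^{-2/p}\le C\sigma^{1/2-3/p}$.
\end{proof}

\section{A growth estimate for the minimal solution}

We use H\"ormander's theorem \cite{Ho} in the following form
\cite[Th\'eor\`eme 4.1]{Dem}. Let $\Phi$ be smooth and strictly
plurisubharmonic on a pseudoconvex domain $D\subset\C^n$. For a $(0,1)$-form
$G$, put $|G|_\Phi^2:=\sup_{v\ne0}|\sum G_j\overline v_j|^2/\Lev\Phi(\cdot\,;v)$.
If $G$ is smooth and $\db$-closed, and the right side of
\begin{equation}\label{hor}
\int_D|U|^2e^{-\Phi}\le\int_D|G|^2_\Phi\,e^{-\Phi}
\end{equation}
is finite, then $\db U=G$ has a solution satisfying \eqref{hor}. In particular
\eqref{hor} holds for the \emph{minimal} solution, that is, the one orthogonal
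to the holomorphic functions in $L^2(D,e^{-\Phi})$.

Let $\Gamma(x):=-c_n|x|^{2-2n}$ be the fundamental solution of
$\sum\partial_j\db_j$. If $W$ is smooth on a closed ball $\mathbb B$ centered
at $0$ and $2n<p\le\infty$, then
\begin{equation}\label{local}
|W(0)|\le C(\mathbb B,p)\big(\|W\|_{L^2(\mathbb B)}
+\|\db W\|_{L^p(\mathbb B)}\big).
\end{equation}
Indeed, take a cutoff function $\chi$ equal to $1$ near $0$, write
$\chi W=\sum\partial_j\Gamma*\db_j(\chi W)$, and note that
$\nabla\Gamma\in L^{p'}_{\rm loc}$, where $1/p+1/p'=1$.

From now on we fix the integers $C_0:=9n(n+1)$ and $M:=4(n+2)^2C_0$.

\begin{prop}\label{growth}
Let $2n<p\le\infty$, and let $F$ be a smooth $\db$-closed $(0,1)$-form on
$\Omega$ with $\sigma^MF\in L^p$. There is a function
$V\in\mathcal C^\infty(\Omega)$, depending linearly on $F$, such that
$\db V=F$ and
\[
|V|\le C\,\sigma^{\alpha-M}\,\|\sigma^MF\|_p\qquad\text{on }\Omega .
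\]
\end{prop}

\begin{proof}
Since $\Lev\phi\ge|v|^2$ and $\sigma^MF\in L^2$, the equation $\db V=F$ has a
minimal solution $V$ in $L^2(\Omega',e^{-2M\phi})=L^2(\Omega',\sigma^{2M})$.
Let $V_0$ be any smooth solution on the convex domain $\Omega$. Then $V-V_0$ is
holomorphic on $\Omega'$ and belongs to $L^2_{\rm loc}(\Omega)$, so it extends
holomorphically across the hypersurface $\Omega\setminus\Omega'$. Thus $V$ is a
smooth solution on $\Omega$.

Fix $z\in\Omega$, and let $A,J,\tau$ denote $A_z,J(z),\tau(z)$. We may assume
that $\|\sigma^MF\|_p=1$. Set
\[
S(\zeta):=1+|A^{-1}(\zeta-z)|^2,\qquad \psi:=-(n+2)\log S,\qquad
\Phi:=2M\phi+\psi .
\]
By Lemmas \ref{convex} and \ref{geom}(i), for $\zeta\in\Omega'$,
\begin{equation}\label{key}
|A^{-1}v|^2\le n\big(1+\sqrt n\,|A^{-1}(\zeta-z)|\big)^2\|v\|_\zeta^2
\le C_0\,S(\zeta)\,\Lev\phi(\zeta;v).
\end{equation}
Both $\Lev(\log S)(\zeta;v)$ and $|\partial(\log S)(v)|^2$ are at most
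$|A^{-1}v|^2/S$, hence at most $C_0\Lev\phi$. Moreover
$|v|\le\tau\|v\|_z\le\sqrt n\,\tau|A^{-1}v|$. With \eqref{key} and our choice
of $M$, this gives
\[
\Lev\Phi\ge M\Lev\phi,\qquad |\db\psi|^2_\Phi\le\tfrac14,\qquad
|F|^2_\Phi\le\tau^2S\,|F|^2\qquad\text{on }\Omega'.
\]

As $\psi$ is bounded on $\Omega$, the function $Ve^\psi$ is orthogonal to the
holomorphic functions in $L^2(\Omega',e^{-\Phi})$. It is therefore the minimal
solution of $\db U=(F+V\db\psi)e^\psi$, and \eqref{hor} yields
\[
I:=\int_\Omega|\sigma^MV|^2S^{-n-2}
\le\int_{\Omega'}|F+V\db\psi|_\Phi^2\,\sigma^{2M}S^{-n-2}
\le2\tau^2\int_\Omega|\sigma^MF|^2S^{-n-1}+\frac I2 .
\]
Here $I$ is finite, $S\ge1$, and $\int_{\C^n}S^{-n-1}=CJ$. By H\"older's
inequality,
\begin{equation}\label{L2}
I\le C\tau^2J^{1-2/p}.
\end{equation}

Finally, let $W(x):=V(z+Ax)$ on the ball
$\mathbb B:=\{|x|\le1/(2\sqrt n)\}$. For $x\in\mathbb B$ we have
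$S(z+Ax)\le2$ and $\|Ax\|_z\le1/2$, so that $\sigma(z+Ax)\ge\sigma(z)/2$ by
concavity. The columns of $A$ have length at most $\tau$, and its real Jacobian
is $J$. Hence
\begin{align*}
\sigma(z)^M\|W\|_{L^2(\mathbb B)}&\le C(I/J)^{1/2}\le C\tau J^{-1/p},\\
\sigma(z)^M\|\db W\|_{L^p(\mathbb B)}&\le C\tau J^{-1/p},
\end{align*}
where we used \eqref{L2} in the first line. The proposition follows from
\eqref{local} and Lemma \ref{geom}(ii).
\end{proof}

\section{Reduction to harmonic data}

\begin{lem}\label{newton}
Let $2\nu<p\le\infty$, and let $f=\sum f_j\,d\overline z_j$ be $\db$-closed on
$\Omega$, with $f_j\in L^p(\Omega)$. Extend $f$ by zero and put
\[
u_1:=\sum_j\partial_j\Gamma*f_j,\qquad g:=f-\db u_1 .
\]
Then $\|u_1\|_{\Lambda_\alpha(\Omega)}\le C\|f\|_p$. On $\Omega$ the form $g$
is smooth and $\db$-closed, and
\[
\sum_j\partial_jg_j=0,\qquad
\|\sigma^M\nabla^sg\|_p\le C\|f\|_p\quad(0\le s\le M).
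\]
\end{lem}

\begin{proof}
Since $\nabla\Gamma$ is homogeneous of degree $1-2n$,
\[
|\nabla\Gamma(x)-\nabla\Gamma(y)|
\le C|x-y|^\alpha\big(|x|^{1-2n-\alpha}+|y|^{1-2n-\alpha}\big).
\]
From $\nu>n$ we get $0<\alpha<1-2n/p$, so that
$|x|^{1-2n-\alpha}\in L^{p'}_{\rm loc}$. H\"older's inequality now gives the
estimate for $u_1$.

The distributions $\mu_{ij}:=\db_jf_i-\db_if_j$ on $\C^n$ are supported in
$\partial\Omega$. Since $f_i=\sum_j\partial_j\Gamma*\db_jf_i$, we have
\begin{equation}\label{gi}
g_i=\sum_j\partial_j\Gamma*\mu_{ij}.
\end{equation}
Thus $g$ is smooth on $\Omega$, where it is clearly $\db$-closed. Also
$\sum\partial_ig_i=0$, because $\mu_{ij}=-\mu_{ji}$.

Let $\eta$ be a smooth function equal to $0$ for $|x|\le1/4$ and to $1$ for
$|x|\ge1/2$. Given $z\in\Omega$, put $\Gamma_z(x):=\eta(x/\delta(z))\Gamma(x)$.
In view of the support of $\mu_{ij}$, we may replace $\Gamma$ by $\Gamma_z$ in
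\eqref{gi} on a neighborhood of $z$. We then move all derivatives onto
$\Gamma_z$ and use
$|\nabla^{s+2}\Gamma_z(x)|\le C(\delta(z)+|x|)^{-2n-s}$. As $\Omega$ is
bounded, we obtain for $0\le s\le M$
\[
|\nabla^sg(z)|\le C\int_\Omega
\frac{|f(\zeta)|}{(\delta(z)+|z-\zeta|)^{2n+M}}
\le C\,\delta(z)^{-M}f^*(z),
\]
where $f^*$ is the Hardy--Littlewood maximal function of $|f|$. It remains to
apply \eqref{dist} and the maximal inequality $\|f^*\|_p\le C\|f\|_p$, which
holds for $1<p\le\infty$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Assume that $\|f\|_p=1$, and take $u_1$ and $g$ from Lemma \ref{newton}. Let
$E:=\sum(z_j\partial_j+\overline z_j\db_j)$ be the Euler field, and define a
$(0,1)$-form $F$ by
\[
F_j:=(E+2)(E+3)\cdots(E+M+1)\,g_j .
\]
We have $\db_iE=(E+1)\db_i$ and $\partial_iE=(E+1)\partial_i$. So Lemma
\ref{newton} shows that $\db F=0$, $\sum\partial_jF_j=0$ and
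$\|\sigma^MF\|_p\le C$.

Proposition \ref{growth} provides a solution of $\db V=F$ with
$|V|\le C\sigma^{\alpha-M}$. This solution is harmonic, because
$\sum\partial_j\db_jV=\sum\partial_jF_j=0$. The gradient estimate for harmonic
functions, on balls of radius $\delta/2$, gives
$|\nabla V|\le C\sigma^{\alpha-M-1}$. By \eqref{dist}, $\sigma\ge1-t$ on the
convex set $t\Omega$. Hence, for $z,z'\in\Omega$ and $0<t<1$,
\begin{equation}\label{dil}
\begin{split}
|V(tz)|&\le C(1-t)^{\alpha-M},\\
|V(tz)-V(tz')|&\le C(1-t)^{\alpha-M}\min\Big(1,\frac{|z-z'|}{1-t}\Big).
\end{split}
\end{equation}

Now set
\[
u_2(z):=\int_0^1\frac{(1-t)^{M-1}}{(M-1)!}\,V(tz)\,dt .
\]
The definition of $F$ means that
$(d/dt)^M\big[t^{M+1}g_j(tz)\big]=tF_j(tz)$. Taylor's formula at $t=0$
therefore gives
\[
\db_ju_2(z)=\int_0^1\frac{(1-t)^{M-1}}{(M-1)!}\,tF_j(tz)\,dt=g_j(z).
\]
Since $0<\alpha\le1/2$, \eqref{dil} implies that $|u_2|\le C$ and
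\[
|u_2(z)-u_2(z')|\le C\int_0^\infty s^{\alpha-1}
\min\Big(1,\frac{|z-z'|}s\Big)\,ds\le C|z-z'|^\alpha .
\]
Thus $Tf:=u_1+u_2$ has the required properties.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
We first find a holomorphic polynomial $h$, a linear form $\ell$, and a
holomorphic map $\gamma$ from a neighborhood of $0\in\C^2$ to $\C^n$, such that
\begin{itemize}
\item[(a)] $\re h>0$ on $\Omega$, and $\Omega\cap\{|h|<t\}$ has volume at most
$Ct^\nu$ for $t>0$;
\item[(b)] $h(\gamma(t,\lambda))=t$ and $\ell(\gamma(t,\lambda))=\lambda$;
moreover $\gamma(t,\lambda)\in\Omega$ when $t>0$ is small and
$|\lambda|^2\le ct$.
\end{itemize}

\smallskip\noindent{\bf Case 1:} $N\ne(2)$. Then $n\ge k+2$. Let $a$ be the
unit vector whose first $l$ blocks vanish and whose other blocks are
$(2k)^{-1/2}(1,i,0,\ldots,0)$. Thus $q_j(a)=0$. Put
$h(z):=1-\langle z,a\rangle$ and $y_j(z):=q_j'(a)z$. The $y_j$ are nonzero,
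involve disjoint sets of variables, and vanish at $a$. So
$h,y_1,\ldots,y_k$ are part of a system of affine coordinates centered at $a$.

The inequality $\rho(z)<1$ can be written as
\[
|z-a|^2+\sum_j|q_j(z)|<2\re h(z).
\]
Since $y_j(z)=q_j(z)-q_j(z-a)$, it implies that $\sum|y_j|<2\re h$. On
$\Omega\cap\{|h|<t\}$, then, $k+1$ of the coordinates are $O(t)$ and the other
$n-k-1$ are $O(t^{1/2})$. This proves (a).

Choose a unit vector $e$ orthogonal to $a$ with $y_j(e)=0$ for all $j$. Put
$\ell(z):=\langle z,e\rangle$ and $\gamma(t,\lambda):=(1-t)a+\lambda e$. By
\eqref{quad}, $\rho(\gamma(t,\lambda))\le|1-t|^2+2|\lambda|^2$, and (b) follows.

\smallskip\noindent{\bf Case 2:} $N=(2)$. Let $q(z):=z_1^2+z_2^2$,
$a:=(1/\sqrt2,0)$, $h:=\frac32-\sqrt2\,z_1-q$ and $\ell:=z_2$. Then
\[
\sigma=\re h-|z-a|^2-(|q|-\re q),\qquad 0\le|q|-\re q\le|q-\tfrac12|^2 .
\]
The functions $(h,\ell)$ are local coordinates centered at $a$. Let $\gamma$ be
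the inverse map. On $\Omega$ we have $|z-a|^2<\re h$, which gives (a). Since
$q(a)=1/2$, we have $\sigma(\gamma(t,\lambda))\ge t-C(t^2+|\lambda|^2)$ for
small $t>0$ and small $\lambda$, which gives (b).

\smallskip
In both cases, let $R:=3\sup_\Omega|h|$ and, using principal branches, set
\[
G(s):=\frac{s^{-\nu/p}}{\log(R/s)},\qquad
f:=G(h)\,d\overline\ell=\db\big(G(h)\overline\ell\,\big).
\]
This form is smooth on $\Omega$, and it is bounded if $p=\infty$. If
$p<\infty$, then by (a) the integral of $|f|^p$ over
$\Omega\cap\{2^{-j-1}R\le|h|<2^{-j}R\}$ is at most $Cj^{-p}$ for $j\ge1$. So
$f\in L^p$.

Suppose that $u\in\Lambda_\beta(\Omega)$ solves $\db u=f$. Then
$u-G(h)\overline\ell$ is holomorphic. For small $t>0$ and $r:=\sqrt{ct}$,
property (b) and Cauchy's theorem give
\[
\int_{|\lambda|=r}\big[u(\gamma(t,\lambda))-u(\gamma(2t,\lambda))\big]\,
d\lambda=2\pi i\,r^2\big(G(t)-G(2t)\big).
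\]
The modulus of the left side is at most $Crt^\beta$. On the other hand,
$|G(t)-G(2t)|\ge c\,t^{-\nu/p}(\log t)^{-2}$ for small $t$. Hence
$t^\alpha(\log t)^{-2}\le Ct^\beta$ as $t\to0$, which forces $\beta\le\alpha$.
\end{proof}

We close with two remarks and a question.

\smallskip
1. For $N=(2,2)$, the construction above gives $\nu=7$ with
\[
h=1-\tfrac12(z_1-iz_2+z_3-iz_4),\qquad \ell=\tfrac12(z_1-iz_2-z_3+iz_4).
\]
This rules out the exponent $\frac12-\frac6p$. The example used in \cite{NY2}
for this domain is concentrated at a boundary point where one block vanishes.
The worst behavior occurs instead where both blocks are nonzero and isotropic.

\smallskip
2. The estimate with $\nu=n+k+1$ does not depend on the block structure. Its
proof applies to any nonzero holomorphic quadratic forms $q_1,\ldots,q_k$ on
$\C^n$ with $1\le k<n$ and $\sum|q_j(z)|\le|z|^2$.

\smallskip
3. Can the same method give the optimal $(L^p,L^q)$ estimates on $\Omega_N$ for
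$p\le2\nu$, which are asked for in \cite{NY2}?

\begin{thebibliography}{DFF}

\bibitem[Be]{Be} B. Berndtsson, \emph{Uniform estimates with weights for the
$\db$-equation}, J. Geom. Anal. \textbf{7} (1997), 195--215.

\bibitem[BC]{BC} B. Berndtsson and Ph. Charpentier, \emph{A Sobolev mapping
property of the Bergman kernel}, Math. Z. \textbf{235} (2000), 1--10.

\bibitem[Cu]{Cu} A. Cumenge, \emph{Sharp estimates for $\db$ on convex domains
of finite type}, Ark. Mat. \textbf{39} (2001), 1--25.

\bibitem[Del]{Del} H. Delin, \emph{Pointwise estimates for the weighted Bergman
projection kernel in $\C^n$, using a weighted $L^2$ estimate for the $\db$
equation}, Ann. Inst. Fourier \textbf{48} (1998), 967--997.

\bibitem[Dem]{Dem} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur
$\db$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une
vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4)
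\textbf{15} (1982), 457--511.

\bibitem[DFF]{DFF} K. Diederich, B. Fischer and J. E. Forn{\ae}ss,
\emph{H\"older estimates on convex domains of finite type}, Math. Z.
\textbf{232} (1999), 43--61.

\bibitem[DLT]{DLT} R. X. Dong, S.-Y. Li and J. N. Treuer, \emph{Sharp pointwise
and uniform estimates for $\db$}, arXiv:1911.12072.

\bibitem[DF]{DF} H. Donnelly and C. Fefferman, \emph{$L^2$-cohomology and index
theorem for the Bergman metric}, Ann. of Math. (2) \textbf{118} (1983),
593--618.

\bibitem[Fr]{Fr} S. Frankel, \emph{Complex geometry of convex domains that
cover varieties}, Acta Math. \textbf{163} (1989), 109--149.

\bibitem[HR]{HR} G. M. Henkin and A. V. Romanov, \emph{Exact H\"older estimates
of solutions of the $\db$-equation}, Izv. Akad. Nauk SSSR Ser. Mat.
\textbf{35} (1971), 1171--1183.

\bibitem[Ho]{Ho} L. H\"ormander, \emph{$L^2$ estimates and existence theorems
for the $\db$ operator}, Acta Math. \textbf{113} (1965), 89--152.

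\bibitem[Ke]{Ke} N. Kerzman, \emph{H\"older and $L^p$ estimates for solutions
of $\db u=f$ in strongly pseudoconvex domains}, Comm. Pure Appl. Math.
\textbf{24} (1971), 301--379.

\bibitem[Kr]{Kr} S. G. Krantz, \emph{Optimal Lipschitz and $L^p$ regularity for
the equation $\db u=f$ on strongly pseudo-convex domains}, Math. Ann.
\textbf{219} (1976), 233--260.

\bibitem[Mc]{Mc} J. D. McNeal, \emph{Estimates on the Bergman kernels of convex
domains}, Adv. Math. \textbf{109} (1994), 108--139.

\bibitem[NY1]{NY1} V. A. Nguy\^en and E. H. Youssfi, \emph{Lipschitz estimates
for the $\db$-equation on the minimal ball}, Michigan Math. J. \textbf{49}
(2001), 299--323.

\bibitem[NY2]{NY2} V. A. Nguy\^en and E. H. Youssfi, \emph{Optimal Lipschitz
estimates for the $\db$ equation on a class of convex domains}, Ann. Fac. Sci.
Toulouse Math. (6) \textbf{12} (2003), 179--243. Our references are to the
version arXiv:math/0611398.

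\bibitem[Ru]{Ru} W. Rudin, \emph{Function Theory in the Unit Ball of $\C^n$},
Springer, New York, 1980.

\bibitem[SV]{SV} A. P. Schuster and D. Varolin, \emph{New estimates for the
minimal $L^2$ solution of $\db$ and applications to geometric function theory
in weighted Bergman spaces}, J. Reine Angew. Math. \textbf{691} (2014),
173--201.

\bibitem[Yao]{Yao} L. Yao, \emph{Sobolev and H\"older estimates for homotopy
operators of the $\db$-equation on convex domains of finite multitype},
J. Math. Anal. Appl. \textbf{538} (2024), 128238.

\bibitem[Y]{Y} E. H. Youssfi, \emph{Proper holomorphic liftings and new
formulas for the Bergman and Szeg\H{o} kernels}, Studia Math. \textbf{152}
(2002), 161--186.

\end{thebibliography}

\end{document}
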